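\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[A two-point argument for quadratic parabolic systems]{A two-point argument for quasilinear parabolic systems and FBSDEs of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Jackson's a-priori estimates and existence theorems for quasilinear parabolic systems with a quadratic nonlinearity of Bensoussan--Frehse type. The H\"older estimate follows by applying the Krylov--Safonov hitting estimate twice to one scalar function of two points. The gradient estimate follows from one rescaling, and requires no regularity of the nonlinearity. The theory of BMO martingales is not used.
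\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{pde}
\begin{cases}
\partial_t u^i+\tr\big(a(t,x,u)D^2u^i\big)+f^i(t,x,u,Du)=0, & (t,x)\in[0,T)\times\R^d,\\
u^i(T,x)=g^i(x), & x\in\R^d,
\end{cases}
\end{equation}
where $i=1,\dots,n$, the matrix $a=\frac12\sigma\sigma^T$ is uniformly elliptic, and $f$ may grow quadratically in $Du$. Its probabilistic counterpart is the forward-backward stochastic differential equation (FBSDE)
\begin{equation}\label{fbsde}
\begin{cases}
dX_t=H(t,X_t,Y_t,Z_t)\,dt+\Sigma(t,X_t,Y_t)\,dB_t, & X_0=x_0,\\
dY_t=-F(t,X_t,Y_t,Z_t)\,dt+Z_t\,dB_t, & Y_T=G(X_T).
\end{cases}
\end{equation}
Under a triangular growth condition on $f$, Jackson \cite{Jac} proved H\"older and gradient estimates for \eqref{pde}, and deduced that \eqref{pde} and \eqref{fbsde} are globally solvable. We reprove these results by a more direct route.

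\subsection{Related literature and motivation}

The semilinear case $a=a(t,x)$ was treated by Bensoussan and Frehse \cite{BF} and by Xing and \v{Z}itkovi\'c \cite{XZ}, using Lyapunov functions and hole-filling. Delarue \cite{Del02,Del03} treated the quasilinear case for Lipschitz FBSDEs. When $a$ depends on $u$, one wants a H\"older estimate that does not depend on the regularity of $a$.

The proof in \cite{Jac}, which is the only one we know for the quadratic quasilinear problem, works on one component of $u$ at a time. A Lyapunov function from \cite{XZ} bounds $Z$ in bmo. A change of measure removes part of the driver, and a reverse H\"older inequality carries the Krylov--Safonov estimate over to the new measure. The regularity of one component then gives a sliceability estimate, which is needed for the next component. For the gradient bound, the system is differentiated and a theorem from \cite{JZ} on linear BSDE systems with sliceable coefficients is applied.

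\subsection{Our results}

Our point is that the Lyapunov function $h$ already contains all the information that is needed. The function
\[
W(\xi,\eta)=h\big(u(\xi)-u(\eta)\big)
\]
of two space-time points is comparable to $|u(\xi)-u(\eta)|^2$. Up to a bounded error, it is a subsolution in each variable separately. By the pigeonhole principle, each cylinder contains a set $A$ of definite density such that $W$ is at most half of its maximum on $A\times A$. The hitting estimate, used once in each variable, spreads this gain to a smaller cylinder. This is the decay of oscillation, for all components at once.

The gradient bound is then obtained by rescaling around a point where $|Du|$ is nearly maximal. The resulting bound does not involve any derivative of $f$, so the approximations in the existence proof only have to preserve growth conditions. Table \ref{table} matches our statements with those of \cite{Jac}, numbered as in the arXiv text. In each case our hypotheses are the same or weaker. The paper \cite{Jac} also studies a second, one-dimensional system, which we do not consider.

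\begin{table}[ht]
\caption{The results and their counterparts}\label{table}
\begin{tabular}{l|l|l}
\textbf{Result} & \textbf{Here} & \textbf{In \cite{Jac}}\\ \hline
bound on $\norm{u}_\infty$ & Lemma \ref{lem.bound} & Lemma 2.5\\
H\"older estimate & Theorem \ref{thm.holder} & Theorem 2.6\\
gradient estimate & Theorem \ref{thm.grad} & Theorem 2.7\\
classical solutions & Theorem \ref{thm.classical} & Theorem 2.8\\
decoupling solutions & Theorem \ref{thm.decoup} & Theorem 2.9\\
solvability of \eqref{fbsde} & Theorem \ref{thm.fbsde} & Theorem 2.13
\end{tabular}
\end{table}

Several ingredients are borrowed. Our $h$ is a variant of the iterated exponentials of \cite{BF} and \cite[Proposition 2.11]{XZ}. Convex functions of two points are the basis of Kendall's work on harmonic maps \cite{Ken}. Combining convex functions of the solution with a Harnack-type inequality goes back at least to Caffarelli \cite{Caf}, and Lin \cite{Lin} and Jost \cite{Jos} proved H\"older continuity of harmonic maps by arguments of this type, with a covering of the image. Our decay argument is a two-point version of that method. The rescaling is a standard device, and the principle that H\"older solutions of quadratic systems are more regular is classical; see \cite[Proposition 5.1]{BF}. The plan of deriving existence from an $L^\infty$ bound, a H\"older bound and a gradient bound is that of \cite{Del03,Jac}.

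\subsection{Organization of the paper}

Section \ref{sec.results} contains the hypotheses and the statements. Section \ref{sec.prelim} lists the classical results we quote and constructs $h$. The estimates are proved in Section \ref{sec.apriori} and the existence theorems in Section \ref{sec.existence}.

\subsection{Notation and conventions}

Throughout, $B$ is a $d$-dimensional Brownian motion with its augmented filtration. Constants may always depend on $n$, $d$ and $T$. For $p=(p^1,\dots,p^n)\in(\R^d)^n$, a matrix $\sigma$ and a vector $\ell\in\R^n$, we write $\sigma p=(\sigma p^i)_i$ and $\ell^Tp=\sum_i\ell^ip^i\in\R^d$. Cylinders are closed:
\[
Q_r(t,x)=[t,t+r^2]\times\{y:|y-x|\le r\}.
\]
We write $[v]_\alpha$ for the best constant in $|v(t,x)-v(t',x')|\le C(|t-t'|^{\alpha/2}+|x-x'|^\alpha)$, and set $\norm{v}_{C^{0,\alpha}}=\norm{v}_\infty+[v]_\alpha$. The space $C^{2,\alpha}$ consists of the functions with $v,Dv$ bounded and $\partial_tv,D^2v\in C^{0,\alpha}$. The same notation is used for functions of $x$ alone. We fix $q=2d+4$, and $W^{1,2}_q$ is the space of functions with $v,\partial_tv,Dv,D^2v\in L^q$.

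We use the two notions of solution from \cite{Jac}. In both, $u$ is bounded and continuous on $[0,T]\times\R^d$, $u(T,\cdot)=g$, and $Du$ is bounded and continuous on $[0,T)\times\R^d$. Under \eqref{Hs} below, the equation
\begin{equation}\label{sde}
dX_s=\sigma\big(s,X_s,u(s,X_s)\big)\,dB_s,\qquad X_t=x,
\end{equation}
then has Lipschitz coefficients, and hence a unique solution $X=X^{t,x}$. Put $Y_s=u(s,X_s)$ and $Z_s=\sigma(s,X_s,Y_s)Du(s,X_s)$. We call $u$ a \emph{decoupling solution} if, for every $(t,x)$,
\begin{equation}\label{bsde}
dY_s=-f\big(s,X_s,Y_s,Du(s,X_s)\big)\,ds+Z_s\,dB_s\quad\text{on }[t,T].
\end{equation}
We call $u$ a \emph{classical solution} if $u\in C^{1,2}([0,T)\times\R^d)$ and \eqref{pde} holds pointwise. By It\^o's formula, classical solutions are decoupling solutions. Since $Y$ and $Z$ are bounded, all stochastic integrals below are martingales.

\section{Assumptions and main results}\label{sec.results}

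\subsection{Assumptions related to \eqref{pde}}

All data are Borel measurable, and each inequality below is required for all values of its arguments. The matrix $\sigma$ is symmetric, and we assume
\begin{equation}\label{Hs}\tag{$H_\sigma$}
\begin{cases}
C_\sigma^{-1}|z|^2\le|\sigma(t,x,u)z|^2\le C_\sigma|z|^2,\\
|\sigma(t,x,u)-\sigma(t,x',u')|\le L_\sigma(|x-x'|+|u-u'|).
\end{cases}
\end{equation}
The Bensoussan--Frehse condition is that, for some $\epsilon\in(0,1)$ and all $i$,
\begin{equation}\label{BF}\tag{$H_{BF}$}
|f^i(t,x,u,p)|\le C_f\Big(1+|p^i||p|+\sum_{j<i}|p^j|^2+|p|^{2-\epsilon}\Big).
\end{equation}
The next condition is used only to bound $\norm{u}_\infty$:
\begin{equation}\label{AB}\tag{$H_{AB}$}
\begin{cases}
f^i=p^i\cdot b_0+b^i,\text{ where $b_0$ is bounded when $(u,p)$ is bounded, and either}\\
\quad 1)\ \ \ell_j\cdot b\le C_b(1+|\ell_j^Tp|^2)\text{ for unit vectors $\ell_1,\dots,\ell_J$ positively spanning $\R^n$, or}\\
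\quad 2)\ \ |b|\le C_b(1+|u|+|p|).
\end{cases}
\end{equation}
Here $b_0$ and $b=(b^i)_i$ are functions of $(t,x,u,p)$. For uniqueness we use
\begin{equation}\label{HQ}\tag{$H_Q$}
\begin{cases}
|f(t,x,u,p)-f(t,x',u',p)|\le C_f(1+|p|^2)(|x-x'|+|u-u'|),\\
|f(t,x,u,p)-f(t,x,u,p')|\le C_f(1+|p|+|p'|)|p-p'|,
\end{cases}
\end{equation}
and for classical solutions we add that, for some $\alpha_0\in(0,1)$,
\begin{equation}\label{Reg}\tag{$H_{Reg}$}
|\sigma(t,x,u)-\sigma(t',x,u)|+|f(t,x,u,p)-f(t',x,u,p)|\le C|t-t'|^{\alpha_0}.
\end{equation}

\subsection{Statement of the results for \eqref{pde}}

\begin{lemma}\label{lem.bound}
Assume \eqref{Hs} and \eqref{AB}. Every decoupling solution satisfies $\norm{u}_\infty\le C$, where $C$ depends only on $\norm{g}_\infty$, $C_\sigma$, $C_b$ and, in case 1), the vectors $\ell_j$.
\end{lemma}

\begin{theorem}\label{thm.holder}
Assume \eqref{Hs} and \eqref{BF}, and let $g\in C^{0,\beta}$ with $\beta\in(0,1]$. Every decoupling solution satisfies $\norm{u}_{C^{0,\alpha}}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $\beta$, $[g]_\beta$, $C_\sigma$, $C_f$, $\epsilon$ and $\norm{u}_\infty$.
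\end{theorem}

\begin{theorem}\label{thm.grad}
Assume \eqref{Hs} and $|f|\le C_1(1+|p|^2)$, and let $g$ be Lipschitz. For every $\alpha\in(0,1)$, every classical solution satisfies $\norm{Du}_\infty\le C$, where $C$ depends only on $\norm{Dg}_\infty$, $C_\sigma$, $L_\sigma$, $C_1$, $\alpha$ and $[u]_\alpha$.
\end{theorem}

Note that \eqref{BF} gives the growth bound in Theorem \ref{thm.grad} with $C_1=3\sqrt n\,C_f$.

\begin{theorem}\label{thm.classical}
Assume \eqref{Hs}, \eqref{BF}, \eqref{AB}, \eqref{HQ} and \eqref{Reg}, and let $g\in C^{2,\beta}$ with $\beta\in(0,1)$. Then \eqref{pde} has exactly one classical solution, and it lies in $C^{2,\gamma}$ for some $\gamma\in(0,1)$.
\end{theorem}

\begin{theorem}\label{thm.decoup}
Assume \eqref{Hs}, \eqref{BF} and \eqref{AB}. Let $\sigma$ and $f$ be continuous, and let $g$ be bounded and Lipschitz. Then \eqref{pde} has a decoupling solution. If \eqref{HQ} holds, it has only one.
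\end{theorem}

The boundedness of $g$ is implicit in \cite{Jac}, since solutions are bounded by definition.

\subsection{Application to the FBSDE \eqref{fbsde}}

\begin{theorem}\label{thm.fbsde}
Let $\Sigma$, $F$ and $H$ be continuous, and let $G$ be bounded and Lipschitz. Assume that $\Sigma$ satisfies \eqref{Hs} and that $F$ satisfies \eqref{BF}, \eqref{AB} and \eqref{HQ}. Assume also that, for every $R$, we have $|H|\le C_R(1+|z|)$ for $|y|\le R$, and $H$ is Lipschitz in $(x,y,z)$ on $\{|y|+|z|\le R\}$, uniformly in $t$. Then \eqref{fbsde} has exactly one solution with $\bE\sup_t|X_t|^2<\infty$ and $Y,Z$ bounded.
\end{theorem}

\section{Preliminaries}\label{sec.prelim}

\subsection{Classical results}

The a-priori estimates rest on two facts from the scalar linear theory. The first is the hitting estimate of Krylov and Safonov \cite{KS79,KS80}; see \cite[Section 3]{Kry21} for a detailed probabilistic treatment. An input of this kind cannot be avoided, since for $n=1$ and $f=0$ Theorem \ref{thm.holder} is their H\"older estimate.

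\begin{proposition}\label{prop.KS}
For each $\nu>0$ there is $\theta=\theta(d,C_\sigma,\nu)\in(0,1)$ with the following property. Let $X_s=x+\int_t^s\sigma_{s'}\,dB_{s'}$, where $\sigma$ is progressively measurable and $C_\sigma^{-1}I\le\sigma\sigma^T\le C_\sigma I$. Let $A\subset Q_r(t,x)$ be closed, with $|A|\ge\nu|Q_r(t,x)|$. Let $\tau$ be the first time $s$ at which $(s,X_s)\in A$, or $|X_s-x|=r$, or $s=t+r^2$. Then $\bP[(\tau,X_\tau)\in A]\ge\theta$.
\end{proposition}

The second is the interior $W^{1,2}_q$ estimate \cite[Chapter 5, Section 2]{Kry08}, combined with the Sobolev embedding \cite[Lemma II.3.3]{LSU}. Here $Q_r=Q_r(0,0)$.

\begin{proposition}\label{prop.lin}
Let $\tilde a(t,x)$ be symmetric, measurable and $L$-Lipschitz in $x$, with eigenvalues in $[L^{-1},L]$. There is $C=C(d,L)$ such that, for all $v\in W^{1,2}_q(Q_1)$,
\[
\norm{v}_{W^{1,2}_q(Q_{1/2})}+\norm{Dv}_{C^{0,1/2}(Q_{1/2})}\le C\Big(\norm{v}_{L^\infty(Q_1)}+\norm{\partial_tv+\tr(\tilde aD^2v)}_{L^\infty(Q_1)}\Big).
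\]
\end{proposition}

The following standard facts are used only in Section \ref{sec.existence}. None of them allows quadratic growth.
\begin{itemize}
\item[(F1)] If $\sigma$, $f$, $g$ are smooth and bounded with bounded derivatives of all orders, $f$ has compact support and \eqref{Hs} holds, then \eqref{pde} has a classical solution with $\partial_tu$ and $D^2u$ bounded \cite[Proposition 3.3]{MPY}.
\item[(F2)] Let $X$ be an It\^o process with bounded coefficients and uniformly nondegenerate diffusion. Then $(s,X_s)$ spends zero time in any Lebesgue null set, and It\^o's formula holds for $v\in W^{1,2}_q(Q)$ up to the exit time from the cylinder $Q$ \cite[Chapter 2]{Kry80}.
\item[(F3)] If $\tilde a,\tilde f\in C^{0,\gamma}$, $\tilde a$ is uniformly elliptic and $g\in C^{2,\gamma}$, then the problem $\partial_tv+\tr(\tilde aD^2v)+\tilde f=0$, $v(T,\cdot)=g$, has a solution in $C^{2,\gamma}$ \cite[Theorem IV.5.1]{LSU}.
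\item[(F4)] If $H,\Sigma,F,G$ are bounded, continuous and Lipschitz in $(x,y,z)$ uniformly in $t$, and $\Sigma\Sigma^T$ is uniformly elliptic, then \eqref{fbsde} has at most one square-integrable solution \cite[Theorem 2.6]{Del02}.
\item[(F5)] An SDE has a strong solution if its drift is bounded and measurable, and its diffusion coefficient is bounded, continuous, uniformly nondegenerate and uniformly Lipschitz in $x$ \cite{Ver}.
\end{itemize}

\subsection{A Lyapunov function}

\begin{lemma}\label{lem.lyap}
Given $K,R>0$ and $\epsilon\in(0,1)$, there are a smooth even function $h:\R^n\to\R$ and constants $\Lambda,k>0$ such that, for $|y|\le R$ and $z\in(\R^d)^n$,
\begin{gather}
|y|^2\le h(y)\le\Lambda|y|^2,\label{comp}\\
\frac12\sum_{i,j}D_{ij}h(y)\,z^i\cdot z^j\ge K\sum_i|D_ih(y)|\Big(1+|z^i||z|+\sum_{j<i}|z^j|^2+|z|^{2-\epsilon}\Big)-k.\label{lyap}
\end{gather}
\end{lemma}

\begin{proof}
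With constants $\lambda_i\ge1$ to be chosen, set $h_{n+1}=0$ and
\[
w_i=\lambda_i(y^i)^2+h_{i+1},\qquad h_i=e^{w_i}\qquad(i=n,\dots,1).
\]
Let $h=h_1-h_1(0)$ and $P_i=h_1\cdots h_i$, so that $1\le P_1\le\dots\le P_n$. For a function $\phi(y)$, abbreviate $\phi'=\sum_iD_i\phi\,z^i\in\R^d$ and $\phi''=\sum_{i,j}D_{ij}\phi\,z^i\cdot z^j$. The chain rule gives
\[
w_i'=2\lambda_iy^iz^i+h_{i+1}',\qquad h_i'=h_iw_i',\qquad h_i''=h_i\big(|w_i'|^2+2\lambda_i|z^i|^2+h_{i+1}''\big).
\]
Consequently, with the convention $P_{n+1}w_{n+1}'=0$,
\[
h''=\sum_iP_i\big(|w_i'|^2+2\lambda_i|z^i|^2\big),\qquad D_ih=2\lambda_iy^iP_i,\qquad D_ih\,z^i=P_iw_i'-P_{i+1}w_{i+1}'.
\]
The first identity shows that $D^2h\ge2I$. Since $h(0)=0$ and $Dh(0)=0$, this gives \eqref{comp}. The last identity gives
\[
K|z|\sum_i|D_ih||z^i|\le2K|z|\sum_iP_i|w_i'|\le\frac12\sum_iP_i|w_i'|^2+2nK^2P_n|z|^2 .
\]
Using also $|D_ih|\le2R\lambda_iP_n$, we find
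\[
\frac12h''-K\sum_i|D_ih|\Big(|z^i||z|+\sum_{j<i}|z^j|^2\Big)\ge\sum_jP_j|z^j|^2\Big[\lambda_j-\frac{P_n}{P_j}\Big(2nK^2+2KR\sum_{i>j}\lambda_i\Big)\Big].
\]
The ratio $P_n/P_j=h_{j+1}\cdots h_n$ involves only $\lambda_{j+1},\dots,\lambda_n$. We can therefore choose $\lambda_n,\dots,\lambda_1$, in this order, so that each square bracket is at least $1$ for $|y|\le R$. The right side is then at least $|z|^2$. Finally, $K\sum_i|D_ih|(1+|z|^{2-\epsilon})\le|z|^2+k$ for $k$ large enough.
\end{proof}

\section{Proofs of the a-priori estimates}\label{sec.apriori}

\begin{proof}[Proof of Lemma \ref{lem.bound}]
Fix $(t,x)$. Suppose that a bounded process satisfies $dS=\mu\,ds+\zeta\cdot dB$ on $[t,T]$, with $\zeta$ bounded and $\mu\ge-L|\zeta|$ for some finite constant $L$. Girsanov's theorem, applied with the bounded drift $L\zeta/|\zeta|$ (zero where $\zeta=0$), makes $S$ a submartingale under an equivalent measure. Hence $S_t\le\operatorname{ess\,sup}S_T$, whatever the value of $L$. We apply this to functions of $Y$, noting that $Du$ and $b_0$ are bounded along the solution.

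In case 1), take $S_s=\ell_j\cdot Y_s+C_bs$. Then $\zeta=\sigma\,\ell_j^TDu$ and
\[
\mu=C_b-\ell_j\cdot f\ge-|b_0||\ell_j^TDu|-C_b|\ell_j^TDu|^2\ge-L|\zeta|.
\]
So $\ell_j\cdot u(t,x)\le\norm{g}_\infty+C_bT$ for every $j$. This bounds $|u(t,x)|$, because the $\ell_j$ positively span $\R^n$.

In case 2), we have $2Y\cdot b\le|Z|^2+\lambda(1+|Y|^2)$ with $\lambda=3C_b+C_b^2C_\sigma$. Take $S_s=e^{\lambda s}(1+|Y_s|^2)$. Then $\zeta=2e^{\lambda s}\sigma\,Y^TDu$ and $\mu\ge-2e^{\lambda s}|b_0||Y^TDu|\ge-L|\zeta|$. So $|u(t,x)|^2\le e^{\lambda T}(1+\norm{g}_\infty^2)$.
\end{proof}

\subsection{The H\"older estimate}

\begin{proof}[Proof of Theorem \ref{thm.holder}]
Take $h$, $\Lambda$, $k$ from Lemma \ref{lem.lyap}, with $K=C_fC_\sigma$ and $R=1+2\norm{u}_\infty$. For $\xi,\eta\in[0,T]\times\R^d$, define the symmetric function
\[
W(\xi,\eta)=h\big(u(\xi)-u(\eta)\big).
\]
Fix $\eta$ and $\xi=(t,x)$, and let $X=X^{t,x}$. We have $C_\sigma\ge1$ and $|Du^i(s,X_s)|^2\le C_\sigma|Z^i_s|^2$. By \eqref{bsde}, It\^o's formula, \eqref{BF} and \eqref{lyap}, the drift of $h(Y_s-u(\eta))$ is at least $-k$. Thus, for every stopping time $\tau$ with values in $[t,T]$,
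\begin{equation}\label{sub}
W(\xi,\eta)\le\bE\big[W\big((\tau,X_\tau),\eta\big)+k(\tau-t)\big].
\end{equation}
This is the only use of the equation. For a cylinder $Q$, let $\omega(Q)$ be the supremum of $W(\xi,\eta)$ over $\xi,\eta\in Q\cap\{t\le T\}$.

\smallskip
\emph{Step 1: interior cylinders.} Let $t_0+9r^2\le T$, and write $Q_r=Q_r(t_0,x_0)$ and $Q_{3r}=Q_{3r}(t_0,x_0)$. We show that, for some $\theta=\theta(n,d,C_\sigma,\Lambda)\in(0,1)$,
\begin{equation}\label{decay}
\omega(Q_r)\le\big(1-\tfrac12\theta^2\big)\,\omega(Q_{3r})+8kr^2.
\end{equation}
Put $m=\omega(Q_{3r})$, which we may assume is positive. Let $Q^+=Q_r(t_0+r^2,x_0)$, and observe that
\[
Q^+\subset Q_{2r}(\xi)\subset Q_{3r}\qquad\text{for every }\xi\in Q_r.
\]
By \eqref{comp}, the set $u(Q^+)$ lies in a ball of radius $\sqrt m$. It is therefore covered by $N=N(n,\Lambda)$ closed balls of diameter $\sqrt{m/(2\Lambda)}$. The preimage in $Q^+$ of one of these balls is a closed set $A$ with $|A|\ge|Q^+|/N$. By \eqref{comp} again,
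\begin{equation}\label{half}
W\le m/2\quad\text{on }A\times A.
\end{equation}
Let $\theta$ be given by Proposition \ref{prop.KS} for $\nu=2^{-d-2}/N$. We claim that, for all $\eta\in Q_{3r}$ and $c\in\R$,
\begin{equation}\label{spread}
W(\cdot,\eta)\le m-c\ \text{ on }A\quad\Longrightarrow\quad W(\cdot,\eta)\le m-\theta c+4kr^2\ \text{ on }Q_r.
\end{equation}
This is trivial if $c\le0$. If $c>0$ and $\xi\in Q_r$, use \eqref{sub} with the stopping time of Proposition \ref{prop.KS} for $A\subset Q_{2r}(\xi)$. The random variable $W((\tau,X_\tau),\eta)$ is always at most $m$, and is at most $m-c$ with probability at least $\theta$. Since $\tau-t\le4r^2$, the claim follows.

Now apply \eqref{spread} twice. First take $\eta\in A$ and $c=m/2$, as \eqref{half} permits. This gives
\[
W\le m-\big(\tfrac12\theta m-4kr^2\big)\quad\text{on }Q_r\times A,
\]
and by symmetry the same bound holds on $A\times Q_r$. We may therefore take $\eta\in Q_r$ and $c=\frac12\theta m-4kr^2$ in \eqref{spread}. This gives \eqref{decay}.

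\smallskip
\emph{Step 2: cylinders near the terminal time.} Take $\xi=(t,x)$, $\eta=(T,x)$ and $\tau=T$ in \eqref{sub}. By \eqref{comp},
\[
|u(t,x)-g(x)|^2\le\Lambda[g]_\beta^2\,\bE|X_T-x|^{2\beta}+k(T-t)\le C(T-t)^\beta.
\]
Since $g\in C^{0,\beta}$, it follows that $\omega(Q_r(t_0,x_0))\le Cr^{2\beta}$ whenever $t_0+9r^2>T$.

\smallskip
\emph{Step 3: iteration.} Let $\omega(r)$ be the supremum of $\omega(Q_r(t_0,x_0))$ over $(t_0,x_0)\in[0,T]\times\R^d$. Steps 1 and 2 give
\[
\omega(r)\le\big(1-\tfrac12\theta^2\big)\,\omega(3r)+Cr^{2\beta}\qquad\text{for }r\le1.
\]
Choose $\alpha\in(0,\beta)$ so small that $\rho=9^\alpha(1-\frac12\theta^2)<1$. The function $\phi(r)=r^{-2\alpha}\omega(r)$ satisfies $\phi(r)\le\Lambda R^2$ for $r\ge1$, and $\phi(r)\le\rho\,\phi(3r)+C$ for $r\le1$. Hence $\phi\le\Lambda R^2+C/(1-\rho)$ everywhere. Any two points $(t,x)$ and $(t',x')$ lie in a cylinder of radius $|t-t'|^{1/2}+|x-x'|$, so the theorem follows from \eqref{comp}.
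\end{proof}

\subsection{The gradient bound}

\begin{proof}[Proof of Theorem \ref{thm.grad}]
Let $M=\norm{Du}_\infty$, which is finite by the definition of a solution. We may assume $M\ge1$. Choose $(t_0,x_0)$ with $t_0<T$ and $|Du(t_0,x_0)|\ge M/2$, and set
\[
\delta=M^{-\alpha/2},\qquad r=\min\Big\{\frac\delta M,\ \frac{\sqrt{T-t_0}}2\Big\},\qquad v(s,y)=\frac{u(t_0+r^2s,\,x_0+ry)-u(t_0,x_0)}{Mr}.
\]
On $Q_1=Q_1(0,0)$, each component of $v$ satisfies
\[
\big|\partial_sv^i+\tr(\tilde aD^2v^i)\big|\le\frac rM\,C_1(1+M^2)\le2C_1\delta,
\]
where $\tilde a$ is the rescaled version of $a(t,x,u(t,x))$. Its Lipschitz constant in $y$ is at most $Cr(1+M)\le2C$.

We claim that $|v|\le C\delta$ on $Q_1$. If $r=\delta/M$, then
\[
|v|\le2[u]_\alpha\,r^\alpha/\delta\le2[u]_\alpha M^{-\alpha}/\delta=2[u]_\alpha\,\delta.
\]
Otherwise $T-t_0=4r^2$. Taking expectations in \eqref{bsde} then gives, for $t\ge t_0$ and all $x$,
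\[
|u(t,x)-g(x)|\le\norm{Dg}_\infty\,\bE|X^{t,x}_T-x|+4r^2C_1(1+M^2)\le C(r+r^2M^2).
\]
Since $g$ is Lipschitz, we get $|v|\le C(M^{-1}+rM)\le C\delta$, and the claim is proved.

Proposition \ref{prop.lin} now yields $\frac12\le|Dv(0,0)|\le C\delta=CM^{-\alpha/2}$, which bounds $M$.
\end{proof}

\section{Proof of the existence results}\label{sec.existence}

\begin{proof}[Proof of Theorem \ref{thm.decoup}]
We first approximate the data. Let $g_m$ and $a_m$ be mollifications of $g$ and $a$, after extending $a$ constantly in time. The matrices $\sigma_m=(2a_m)^{1/2}$ satisfy \eqref{Hs} uniformly in $m$. Let $\chi_m(x,u,p)$ be continuous and compactly supported, with values in $[0,1]$, and equal to $1$ on the ball of radius $m$. Choose a smooth, compactly supported $f_m$ with $|f_m-\chi_mf|\le1/m$. Then $f_m$ satisfies \eqref{BF} with the constant $C_f+1$. It satisfies \eqref{AB} with the constant $C_b+1$, on replacing $b_0$ by $\chi_mb_0$ and $b$ by $\chi_mb+(f_m-\chi_mf)$.

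By (F1), the system with data $(\sigma_m,f_m,g_m)$ has a classical solution $u_m$. Lemma \ref{lem.bound}, Theorem \ref{thm.holder} and Theorem \ref{thm.grad}, applied in this order, give
\begin{equation}\label{unif}
\sup_m\big(\norm{u_m}_{C^{0,\alpha}}+\norm{Du_m}_\infty\big)<\infty.
\end{equation}
Thus $f_m(t,x,u_m,Du_m)$ is bounded and $a_m(t,x,u_m)$ is Lipschitz in $x$, both uniformly in $m$. By Proposition \ref{prop.lin}, rescaled to small cylinders, $u_m$ is bounded in $W^{1,2}_q$ and $Du_m$ is bounded in $C^{0,1/2}$ on compact subsets of $[0,T)\times\R^d$.

Along a subsequence, $u_m\to u$ locally uniformly on $[0,T]\times\R^d$. On compact subsets of $[0,T)\times\R^d$, we may also assume that $Du_m\to Du$ uniformly and that $\partial_tu_m$ and $D^2u_m$ converge weakly in $L^q$. The limit $u$ inherits \eqref{unif}, is locally in $W^{1,2}_q$, and solves \eqref{pde} almost everywhere. Apply (F2) to $u$ and the solution of \eqref{sde}, and remove the localization using the boundedness of $u$ and $Du$. This gives \eqref{bsde}, so $u$ is a decoupling solution.

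Now assume \eqref{HQ}, and consider two decoupling solutions and a point $(t,x)$. Each gives a solution on $[t,T]$, with $Y$ and $Z$ bounded, of \eqref{fbsde} with $H=0$, $\Sigma=\sigma$, $G=g$ and $F(s,x,y,z)=f(s,x,y,\sigma^{-1}(s,x,y)z)$. Composing $F$ with the projection of $(y,z)$ onto a large ball makes it bounded and Lipschitz, and affects neither solution. By (F4), the two values of $Y_t$ coincide, so the two decoupling solutions agree at $(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.classical}]
Uniqueness follows from Theorem \ref{thm.decoup}. Let $u_m$ and $u$ be as in its proof. The Hessians $D^2g_m$ are now bounded uniformly in $m$. Extend $u_m$ and $\tilde a_m=a_m(t,x,u_m)$ to $t>T$ by their values at time $T$. The extended function is locally in $W^{1,2}_q$, and $\partial_tu_m^i+\tr(\tilde a_mD^2u_m^i)$ is bounded uniformly in $m$. Proposition \ref{prop.lin} now applies on every cylinder $Q_1(t_0,x_0)$ with $t_0\in[0,T]$. Letting $m\to\infty$, we obtain $Du\in C^{0,1/2}([0,T]\times\R^d)$.

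By \eqref{Hs}, \eqref{HQ} and \eqref{Reg}, the functions $\tilde a=a(t,x,u)$ and $\tilde f=f(t,x,u,Du)$ therefore lie in $C^{0,\gamma}$ for some $\gamma\in(0,\beta]$. Let $v\in C^{2,\gamma}$ be given by (F3), applied to each component. It\^o's formula and \eqref{bsde} give
\[
v(t,x)=\bE\Big[g(X_T^{t,x})+\int_t^T\tilde f(s,X_s^{t,x})\,ds\Big]=u(t,x).
\]
So $u\in C^{2,\gamma}$, and $u$ is a classical solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fbsde}]
Uniqueness follows from (F4), after composing $F$ and $H$ with the projection of $(y,z)$ onto a large ball. For existence, let $\pi_R$ be the projection of $\R^n$ onto the ball of radius $R$. Set $\sigma=\Sigma$, $g=G$ and
\[
f^i(t,x,u,p)=F^i(t,x,u,\Sigma p)+p^i\cdot H(t,x,\pi_Ru,\Sigma p),\qquad\Sigma=\Sigma(t,x,u).
\]
Then $f$ is continuous and satisfies \eqref{BF}. It also satisfies \eqref{AB}, with a constant $C_b$ that does not depend on $R$, because $H$ contributes only to $b_0$. We may therefore take $R$ to be the bound of Lemma \ref{lem.bound}. The solution $u$ constructed in the proof of Theorem \ref{thm.decoup} then satisfies $\pi_Ru=u$. It is locally in $W^{1,2}_q$ and solves \eqref{pde} almost everywhere.

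Let $v(t,x)=\Sigma(t,x,u(t,x))Du(t,x)$, which is bounded. By (F5), the equation
\[
dX_t=H\big(t,X_t,u(t,X_t),v(t,X_t)\big)\,dt+\Sigma\big(t,X_t,u(t,X_t)\big)\,dB_t,\qquad X_0=x_0,
\]
has a strong solution. By (F2), the triple $\big(X,u(\cdot,X),v(\cdot,X)\big)$ solves \eqref{fbsde}.
\end{proof}

\begin{thebibliography}{MPY94}

\bibitem[BF02]{BF} A. Bensoussan and J. Frehse, \emph{Smooth solutions of systems of quasilinear parabolic equations}, ESAIM Control Optim. Calc. Var. \textbf{8} (2002), 169--193.

\bibitem[Caf82]{Caf} L. A. Caffarelli, \emph{Regularity theorems for weak solutions of some nonlinear systems}, Comm. Pure Appl. Math. \textbf{35} (1982), 833--838.

\bibitem[Del02]{Del02} F. Delarue, \emph{On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case}, Stochastic Process. Appl. \textbf{99} (2002), 209--286.

\bibitem[Del03]{Del03} F. Delarue, \emph{Estimates of the solutions of a system of quasi-linear PDEs. A probabilistic scheme}, S\'eminaire de Probabilit\'es XXXVII, Lecture Notes in Math. 1832, Springer, 2003, 290--332.

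\bibitem[Jac24]{Jac} J. Jackson, \emph{On quasilinear parabolic systems and FBSDEs of quadratic growth}, Ann. Appl. Probab. \textbf{34} (2024), no. 1A, 357--387; arXiv:2206.08334.

\bibitem[J\v{Z}22]{JZ} J. Jackson and G. \v{Z}itkovi\'c, \emph{Existence and uniqueness for non-Markovian triangular quadratic BSDEs}, SIAM J. Control Optim. \textbf{60} (2022).

\bibitem[Jos97]{Jos} J. Jost, \emph{Generalized Dirichlet forms and harmonic maps}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 1--19.

\bibitem[Ken90]{Ken} W. S. Kendall, \emph{Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence}, Proc. London Math. Soc. \textbf{61} (1990), 371--406.

\bibitem[Kry80]{Kry80} N. V. Krylov, \emph{Controlled diffusion processes}, Springer, 1980.

\bibitem[Kry08]{Kry08} N. V. Krylov, \emph{Lectures on elliptic and parabolic equations in Sobolev spaces}, Grad. Stud. Math. 96, Amer. Math. Soc., 2008.

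\bibitem[Kry21]{Kry21} N. V. Krylov, \emph{On diffusion processes with drift in $L_{d+1}$}, arXiv:2102.11465.

\bibitem[KS79]{KS79} N. V. Krylov and M. V. Safonov, \emph{An estimate of the probability that a diffusion process hits a set of positive measure}, Dokl. Akad. Nauk SSSR \textbf{245} (1979), 18--20.

\bibitem[KS80]{KS80} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem[LSU68]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem[Lin97]{Lin} F. H. Lin, \emph{Analysis on singular spaces}, Collection of papers on geometry, analysis and mathematical physics, World Scientific, 1997, 114--126.

\bibitem[MPY94]{MPY} J. Ma, P. Protter and J. Yong, \emph{Solving forward-backward stochastic differential equations explicitly: a four step scheme}, Probab. Theory Related Fields \textbf{98} (1994), 339--359.

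\bibitem[Ver80]{Ver} A. Yu. Veretennikov, \emph{On strong solutions and explicit formulas for solutions of stochastic integral equations}, Mat. Sb. \textbf{111} (1980), 434--452.

\bibitem[X\v{Z}18]{XZ} H. Xing and G. \v{Z}itkovi\'c, \emph{A class of globally solvable Markovian quadratic BSDE systems and applications}, Ann. Probab. \textbf{46} (2018), 491--550.

\end{thebibliography}

\end{document}
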